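\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\curl}{curl}
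\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{Filling closed framings by hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of hyperk\"ahler triples on a compact $4$-manifold with non-empty boundary is a Fr\'echet manifold, with no assumption on the mean curvature. We solve the non-linear boundary value problem near each of its points. When the boundary has positive mean curvature the result is global: a closed framing has at most one filling, of any topological type, and the fillable framings form an embedded submanifold, locally a graph over the negative frequency data. The main step is to show that curvature cannot concentrate at a mean convex boundary. Examples show that the global statements fail without mean convexity.
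\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected oriented $4$-manifold with non-empty boundary $\iota\colon Y\to X$. A \emph{hyperk\"ahler triple} on $X$ is a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms, smooth up to $Y$, with $\sum\omega_k^2>0$ and
\[
Q(\omega)_{ij}:=\frac{3\,\omega_i\wedge\omega_j}{\omega_1^2+\omega_2^2+\omega_3^2}-\delta_{ij}=0 .
\]
The $\omega_i$ are then the K\"ahler forms of a hyperk\"ahler metric for complex structures $J_i$. Replacing $\omega$ by $-\omega$ if necessary, we assume $J_1J_2=J_3$. We write $\cM$ for the quotient of the space of such triples by the group $\cG_0$ of diffeomorphisms which fix $Y$ pointwise.

The pull-back $\gamma=\iota^*\omega$ is a \emph{closed framing}: $\rd\gamma=0$ and $\gamma_i=\frac12\epsilon_{ijk}\eta_j\wedge\eta_k$ for a unique oriented coframe $\eta$ of $Y$. We call $(X,\omega)$ a \emph{filling} of $\gamma$. The framing determines the induced metric and the second fundamental form of $Y$. In particular the mean curvature is $H(\gamma)=\frac12\sum(\gamma_i,\rd\eta_i)$, which equals $3$ for the unit sphere in $\RR^4$.

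Following Bryant's local thickening theorem \cite{Bryant}, Fine, Lotay and Singer \cite{FLS} asked which closed framings can be filled. In particular, they asked which framings near a fillable one can be filled \cite[Problems 1.2 and 1.3]{FLS}. They gave local models for the Sobolev completions of $\cM$ at smooth points. Assuming positive mean curvature, they showed that the smooth moduli space is a Fr\'echet manifold, and answered the second question to first order by a frequency condition. That condition is analogous to LeBrun's positive frequency conjecture, proved by Biquard \cite{Biq02}.

Liu \cite{Liu} later proved that fillings converge when their boundary framings converge to a framing with $H>0$. His theorem assumes that $X$ is fixed, and that either $H_2(X;\mathbb Z)$ has no class of square $-2$ or the periods of such classes stay away from zero. In related settings, Donaldson \cite{Don1,Don2} set up an elliptic boundary value problem for $G_2$-structures, and Anderson \cite{And08} showed that Einstein metrics form a manifold when $\pi_1(X,Y)=0$; see also \cite{AnHuang}.

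In this paper we remove the curvature hypothesis from the manifold theorem of \cite{FLS} and solve the non-linear problem. For $H>0$ we answer the second question completely, allowing fillings of every topological type.

\subsection{Overview of results}

\subsubsection{The moduli space}

Fix a hyperk\"ahler triple $\omega$. Put $Lv=\rd(i_v\omega)$ for a vector field $v$. Let $L_+v$ be its self-dual part and $L^*$ the formal adjoint of $L$. For a triple $\theta$ of $2$-forms, set
\[
M(\theta)_{ij}=(\omega_i,\theta_j),\qquad P\theta=\tfrac12 s^2_0M(\theta),
\]
where $s^2_0$ is the symmetric trace-free part and $|\omega_i|^2=2$. The linearisation of $Q$ at $\omega$ is $2P$, so the gauge-fixed infinitesimal deformations form the space
\[
\cT=\{\theta:\rd\theta=0,\ P\theta=0,\ L^*\theta=0\}.
\]
Let $\cZ^2_-(X)$ denote the closed anti-self-dual $2$-forms. Let $\cW_+$ denote the solutions of $L^*Lv=0$ which are $L^2$-orthogonal to $\ker L_+$.

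\begin{thm}\label{thmA}
The moduli space $\cM$ is a Hausdorff Fr\'echet manifold, and at every point
\[
T_{[\omega]}\cM\cong\cT=[\cZ^2_-(X)\otimes\RR^3]\oplus L(\cW_+).
\]
\end{thm}

\subsubsection{The boundary value problem}

Let $\cC$ be the space of triples of closed $2$-forms on $Y$ whose cohomology classes extend over $X$. For a matrix-valued function $A$, write $(A\omega)_i=A_{ij}\omega_j$. Define
\[
\cE=\{A\in C^\infty(X,S^2_0\RR^3): A\omega\text{ is exact}\},\qquad
\cB_-=\iota^*\cT,\qquad \cB_+=\iota^*(\cE\omega).
\]
We think of $\cB_-$ and $\cB_+$ as the negative and positive frequency data; \S\ref{s.ball} makes this explicit for the ball. Let $\cN$ be the kernel of $\iota^*$ on $\cT$, and let $\fk$ be the local system of vector fields preserving $\omega$.

\begin{thm}\label{thmB}
Let $\omega$ be any hyperk\"ahler triple on $X$, and let $\gamma=\iota^*\omega$.
\begin{enumerate}
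\item[(i)] There is a topological direct sum $\cC=\cB_-\oplus\cB_+$, with projections $\pi_\pm$. A closed triple $\kappa$ on $Y$ lies in $\cB_-$ if and only if $\sum\int_Y\kappa_i\wedge b_i=0$ for every triple $b$ of $1$-forms on $X$ with $\rd b\in\cE\omega$.
\item[(ii)] There is a chart of $\cM$ at $[\omega]$, defined on a neighbourhood $U$ of $0$ in $\cB_-\oplus\cN$, in which the boundary map is
\[
(\beta,n)\longmapsto\gamma+\beta+\cO(\beta,n).
\]
Here $\cO\colon U\to\cB_+$ is smooth and vanishes at $0$ together with its derivative.
\item[(iii)] $\cN\cong H^1(X,Y;\fk)$. In particular $\cN$ is finite-dimensional, and it vanishes if $\pi_1(X,Y)=0$.
\end{enumerate}
\end{thm}

\subsubsection{Framings of positive mean curvature}

Theorem~\ref{thmB} concerns fillings close to $\omega$. It leaves open whether a nearby framing could have some quite different filling. The next theorem rules this out when $H>0$. An \emph{orbifold filling} is allowed finitely many interior singular points modelled on $\mathbb C^2/\Gamma$, with $\Gamma\subset \mathrm{SU}(2)$. All fillings are compact and connected.

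\begin{thm}\label{thmC}
Let $\gamma$ be a closed framing of a closed connected oriented $3$-manifold $Y$, with $H(\gamma)>0$.
\begin{enumerate}
\item[(i)] If $\gamma$ has a filling, then every filling or orbifold filling of $\gamma$ is isomorphic to it, by a map which is the identity on $Y$.
\item[(ii)] Let $\gamma_n\to\gamma$ smoothly, and let $(X_n,\omega_n)$ be any fillings of $\gamma_n$. Then a subsequence converges to an orbifold filling of $\gamma$, smoothly up to the boundary away from the singular points.
\item[(iii)] Suppose $(X,\omega)$ fills $\gamma$. Then $\cN=0$, and a closed framing $\gamma'$ sufficiently $C^\infty$-close to $\gamma$ has a filling, of any topological type, if and only if
\begin{equation}\label{graph}
\gamma'-\gamma\in\cC\quad\text{and}\quad \pi_+(\gamma'-\gamma)=\cO\big(\pi_-(\gamma'-\gamma)\big).
\end{equation}
That filling is diffeomorphic to $X$ and depends smoothly on $\gamma'$.
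\end{enumerate}
\end{thm}

Thus the fillable framings with $H>0$ form an embedded submanifold of the space of closed framings, and this submanifold is itself the moduli space of their fillings. Part (ii) removes the topological and period hypotheses from Liu's compactness theorem, at the unavoidable cost of interior orbifold points.

Without mean convexity, the boundary map need not be an immersion. It also need not be injective, even when $\pi_1(X,Y)=0$. We do not obtain a criterion for the fillability of a framing far from every known fillable one, so that part of \cite[Problem 1.2]{FLS} remains open.

\subsection{Contents}

The linear theory is in \S\ref{s.linear}. It uses a four-dimensional version of the gauge and boundary condition of Donaldson \cite{Don2}. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{s.moduli}. Theorem~\ref{thmC} is proved in \S\ref{s.convex}, where we begin with a blow-up at the boundary, as Liu does. Bubbles are then excluded by a maximum principle for the thickness of $X$ rather than by topology. The examples are in \S\ref{s.examples}.

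\section{The linearised boundary value problem}\label{s.linear}

The aim of this section is to split $\cC$ and to prove a regularity lemma for later use. We identify vectors with $1$-forms and sum over repeated indices. We write $\|\cdot\|_s$ for the $H^s$-norm and $\|\cdot\|$ for the $L^2$-norm.

\subsection{Triples of $1$-forms}

For a $1$-form $\alpha$, put $J\alpha=(J_1\alpha,J_2\alpha,J_3\alpha)$, so that $L\alpha=\rd J\alpha$. Since $J_i$ is parallel, $(\omega_i,\rd\alpha)=\rd^*J_i\alpha$. Hence
\begin{equation}\label{ML}
M(L\alpha)_{ij}=-\delta_{ij}\,\rd^*\alpha+\epsilon_{ijk}\,\rd^*J_k\alpha .
\end{equation}
So $PL=0$, and $L_+$ is equivalent to the Dirac operator $D=(\rd^*,\rd^*J_1,\rd^*J_2,\rd^*J_3)$. This operator satisfies $D^*D=\nabla^*\nabla$ on $1$-forms and $DD^*=\rd^*\rd$ on $\RR^4$-valued functions.

A triple $a$ of $1$-forms splits uniquely as $a=\sigma+J\alpha$ with $J_j\sigma_j=0$; explicitly, $\alpha=-\frac13J_ja_j$. The relation $J_j\sigma_j=0$ gives $J_1\sigma_2-J_2\sigma_1=-\sigma_3$ and its cyclic permutations. Therefore $M(\rd\sigma)$ is trace-free and
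\begin{equation}\label{Msigma}
|M(\rd\sigma)|^2=4|P\rd\sigma|^2+\tfrac12|\rd^*\sigma|^2 .
\end{equation}
If $a=\rd h$ for a triple $h$ of functions, then
\begin{equation}\label{exact}
P\rd\sigma=0,\qquad \rd^*\sigma=\tfrac23\,\rd^*\rd h .
\end{equation}

Near $Y$, let $t$ be the distance to $Y$, and put $\nu=-\p_t$ and $\eta_i=J_i\nu$. Define three orthogonal triples $s_l$, each of squared length $6$, by
\[
(s_l)_j=-2\delta_{jl}\,\nu+\epsilon_{jkl}\,\eta_k .
\]
Let $V^s$ be the space of $\sigma\in H^s$ with $J_j\sigma_j=0$ whose values along $Y$ lie in the span of the $s_l$. Choose a cut-off $0\le\zeta(t)\le1$ equal to $1$ near $Y$, and put
\[
w(\sigma)=w_l\eta_l,\qquad w_l=\tfrac16\zeta(t)(\sigma,s_l).
\]
Along $Y$, write $\sigma_j=f_j\nu+B_{jk}\eta_k$ and $\alpha=\alpha_0\nu+\alpha_l\eta_l$. The condition $J_j\sigma_j=0$ says that $\tr B=0$ and $f_l=-\epsilon_{jkl}B_{jk}$. Moreover $\iota^*J_j\alpha=(\alpha_0\delta_{jk}-\epsilon_{jkl}\alpha_l)\eta_k$. It follows that
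\begin{equation}\label{param}
\iota^*a=0\iff a=\sigma+Jw(\sigma)+J\alpha\ \text{ with }\sigma\in V\text{ and }\alpha|_Y=0 .
\end{equation}

\subsection{A coercive estimate}

\begin{lem}\label{garding}
For $\sigma\in V^1$ we have $\|\sigma\|_1^2\le C(\|P\rd\sigma\|^2+\|\rd^*\sigma\|^2+\|\sigma\|^2)$.
\end{lem}

\begin{proof}
We may take $\sigma$ smooth. Let $u$ be a $1$-form equal to $f\nu+b$ along $Y$, with $b$ tangential. We have $\sum_i\|(\omega_i,\rd u)\|^2=\|\rd u\|^2+\int_Yb\wedge\rd b$. Since $X$ is Ricci-flat, Bochner's formula gives
\[
\sum_i\|(\omega_i,\rd u)\|^2+\|\rd^*u\|^2=\|\nabla u\|^2+\int_Y\big(2f\dv b+(b,\curl b)+O(|u|^2)\big).
\]
Apply this to each $\sigma_j$, for which $f=-2w_j$ and $b=\epsilon_{jkl}w_l\eta_k$. Modulo $O(|w|^2)$, the terms $2f\dv b$ sum to $-4(w,\curl w)$ and the terms $(b,\curl b)$ sum to $(w,\curl w)$. Using Stokes' theorem and the trace inequality, we obtain
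\[
\|M(\rd\sigma)\|^2+\|\rd^*\sigma\|^2=\|\nabla\sigma\|^2-3\int_X\rd w\wedge\rd w+O(\|\sigma\|\,\|\sigma\|_1).
\]
The form $w$ has no normal component, and $|\curl w|^2\le 2\sum_l|\nabla^Yw_l|^2$. So, up to terms bounded by $C|\sigma|(|\sigma|+|\nabla\sigma|)$,
\[
|\rd w\wedge\rd w|\le2|\p_tw|\,|\curl w|\le\sqrt2\sum_l|\rd w_l|^2\le\frac{\sqrt2}{6}|\nabla\sigma|^2 .
\]
Since $3\sqrt2/6<1$, the lemma follows from \eqref{Msigma}.
\end{proof}

\subsection{Solvability and regularity}

Fix an integer $s\ge5$, and let $\cS^s=\{\theta\in H^s:\rd\theta=0,\ L^*\theta=0\}$. Define $\cT^s$ and $\cE^s$ in $H^s(X)$, and $\cC^s$ in $H^{s-1/2}(Y)$, by the same conditions as before. If $A\in\cE^s$ then $A\omega$ is closed and self-dual, hence coclosed. So $A\omega\in\cS^s$, and $P(A\omega)=A$.

We use four known facts. The first three come from Hodge theory and duality \cite{Schwarz}, and the last is \cite[Proposition 2.9]{FLS}.
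\begin{enumerate}
\item[(a)] There is a linear operator $K$, bounded for every $s$, which extends elements of $\cC^s$ to closed triples in $H^s(X)$.
\item[(b)] A closed triple $\theta\in H^s$ with $\iota^*\theta=0$ equals $\chi+\rd a$, where $a\in H^{s+1}$ and $\iota^*a=0$. Here $\chi$ lies in the finite-dimensional space $\cH$ of triples of smooth harmonic fields with $\iota^*\chi=0$.
\item[(c)] $A\in\cE^s$ if and only if $\sum\int_X\theta_i\wedge(A\omega)_i=2\langle P\theta,A\rangle$ vanishes for all closed $\theta$ with $\iota^*\theta=0$.
\item[(d)] The Dirichlet problem for $L^*L$ is strongly elliptic and uniquely solvable.
\end{enumerate}
In (b) we may add $\rd h$ to $a$ whenever $h|_Y=0$. By \eqref{exact} we can therefore arrange that $\rd^*\sigma=0$.

\begin{prop}\label{solve}
Given $\kappa\in\cC^s$ and $f\in H^s(X,S^2_0\RR^3)$, there is $\theta\in\cS^s$ with $\iota^*\theta=\kappa$ and $f-P\theta\in\cE^s$. The solutions for $\kappa=0$ and $f=0$ are smooth. They form the space $\cN$, which is finite-dimensional.
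\end{prop}

\begin{proof}
By (a) we may assume $\kappa=0$. By (d), the condition $L^*\theta=0$ can be imposed at the end by subtracting some $Lv$ with $v|_Y=0$. On $V^1$ consider the form
\[
q(\sigma,\sigma')=\langle P\rd\sigma,P\rd\sigma'\rangle+\langle\rd^*\sigma,\rd^*\sigma'\rangle .
\]
By Lemma~\ref{garding} its null space is finite-dimensional and the Fredholm alternative applies. The functional $\sigma'\mapsto\langle f,P\rd\sigma'\rangle$ vanishes on the null space. So there is $\sigma\in V^1$ with
\[
q(\sigma,\sigma')=\langle f,P\rd\sigma'\rangle\quad\text{for all }\sigma'\in V^1 .
\]
The regularity theory for coercive forms \cite[Chapter 6]{Morrey} gives $\sigma\in H^{s+1}$.

Take $\sigma'$ to be the component of $\rd h$, where $h|_Y=0$; it lies in $V^1$ by \eqref{param}. By \eqref{exact}, $\rd^*\sigma$ is orthogonal to every such $\rd^*\rd h$, so $\rd^*\sigma=0$. Put $a(f)=\sigma+Jw(\sigma)$. Then $\iota^*a(f)=0$, and $f-P\rd a(f)$ is orthogonal to $P\rd a'$ whenever $\iota^*a'=0$.

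For $\chi\in\cH$, set $\tilde\chi=\chi-\rd a(P\chi)$. Then $P\tilde\chi$ is also orthogonal to all these $P\rd a'$. Choose $\chi$ so that $P\tilde\chi$ is the orthogonal projection of $f$ to the finite-dimensional space $\{P\tilde\chi':\chi'\in\cH\}$. By (b) and (c), $\theta=\rd a(f)+\tilde\chi$ satisfies $f-P\theta\in\cE^s$.

Finally, suppose $\theta\in\cS^s$, $\iota^*\theta=0$ and $P\theta\in\cE^s$. By (c), $\|P\theta\|^2=0$. Write $\theta=\chi+\rd a$, with $a$ as in \eqref{param} and $\rd^*\sigma=0$. Then $q(\sigma,\sigma')=-\langle P\chi,P\rd\sigma'\rangle$ for all $\sigma'$. So $\sigma$ lies in a finite-dimensional space of smooth sections, and $\alpha$ is determined by $\chi$ and $\sigma$ through (d).
\end{proof}

\begin{lem}\label{regular}
There is $\varepsilon_0>0$ with the following property. Let $\theta\in\cS^s$ and $k\ge s$. Let $\Phi$ be a smooth fibre-preserving map from an open set of $\Lambda^2\otimes\RR^3$ to $S^2_0\RR^3$, whose fibre derivative at the values of $\theta$ is within $\varepsilon_0$ of $P$. If $\iota^*\theta\in H^{k-1/2}$ and $\Phi(\theta)-f\in\cE^s$ for some $f\in H^k$, then $\theta\in H^k$.
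\end{lem}

\begin{proof}
Write $\theta=\theta_0+\rd(\sigma+Jw(\sigma)+J\alpha)$, where $\theta_0=K\iota^*\theta+\chi\in H^k$, $\sigma\in V^{s+1}$, $\rd^*\sigma=0$ and $\alpha|_Y=0$. Let $\lambda>0$. For all $\sigma'\in V^1$ and $\alpha'\in H^1_0$ we have
\begin{equation}\label{weak}
\langle\Phi(\theta)-f,P\rd\sigma'\rangle+\langle\rd^*\sigma,\rd^*\sigma'\rangle+\lambda\langle\theta,L\alpha'\rangle=0,
\end{equation}
because each term vanishes.

If $\Phi=P$, the linearisation of \eqref{weak} in $(\sigma,\alpha)$, evaluated on the diagonal, is at least
\[
q(\sigma,\sigma)+\lambda\|L\alpha\|^2-C\lambda\|\sigma\|_1\|\alpha\|_1 .
\]
By \eqref{ML}, $\|L\alpha\|\ge\|D\alpha\|=\|\nabla\alpha\|$. So for a small fixed $\lambda$, Lemma~\ref{garding} shows that the linearisation satisfies G\aa rding's inequality on $V^1\oplus H^1_0$. This remains true for our $\Phi$ if $\varepsilon_0$ is small.

Now use the method of difference quotients. In an adapted frame the boundary conditions say that certain components vanish on $Y$, so they are preserved by tangential translations. Suppose $\theta\in H^m$ with $s\le m<k$. Localise \eqref{weak} and differentiate it $m$ times tangentially. The resulting derivatives of $(\sigma,\alpha)$ solve the linearised equation, whose coefficients are $C^1$. Since $H^{m-1}$ is an algebra, the right-hand side is the sum of an $H^1$ term paired with the gradient of the test section and an $L^2$ term paired with the test section. These derivatives therefore lie in $H^2$. The remaining normal derivatives are recovered from the equation, which is strongly elliptic. Hence $\theta\in H^{m+1}$.
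\end{proof}

\subsection{Proof of Theorem~\ref{thmB}(i)}\label{s.split}

Consider the bounded map
\[
\cT^s\oplus\cE^s\to\cC^s,\qquad(\theta,A)\mapsto\iota^*(\theta+A\omega).
\]
Given $\kappa$, Proposition~\ref{solve} with $f=0$ gives $\tilde\theta\in\cS^s$ with $\iota^*\tilde\theta=\kappa$ and $A:=P\tilde\theta\in\cE^s$. Then $\tilde\theta-A\omega\in\cT^s$, so the map is onto. By the same proposition its kernel is $\cN\oplus0$.

The open mapping theorem now gives $\cC^s=\cB^s_-\oplus\cB^s_+$, and shows that $A$ depends boundedly on $\kappa$. Since $A$ is unique, these splittings are compatible for all $s$.

If $\theta\in\cT$ and $\rd b=A\omega$, then $\sum\int_Y\theta_i\wedge b_i=2\langle P\theta,A\rangle=0$. Conversely, suppose $\kappa$ satisfies the integral conditions. Taking $b$ closed shows that $\kappa\in\cC$. Write $\kappa=\iota^*(\theta+A\omega)$ as above and take $\rd b=A\omega$. This gives $2\|A\|^2=0$. \qed

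\subsection{The tangent space}\label{s.tangent}

Let $G$ be the Dirichlet Green operator of $DD^*$. Then $D^*G$ is a right inverse of $D$, and its image is the $L^2$-orthogonal complement of $\ker D=\ker L_+$.

If $\theta\in\cT$, then $M(\theta)$ is the sum of a scalar and a skew matrix. By \eqref{ML} there is therefore a unique $v\perp\ker L_+$ with $L_+v=\theta_+$, and it depends continuously on $\theta$. The triple $\theta-Lv$ is closed and anti-self-dual, hence coclosed. So $L^*Lv=0$. Conversely, both $\cZ^2_-(X)\otimes\RR^3$ and $L(\cW_+)$ lie in $\cT$. This proves the formula for $\cT$ in Theorem~\ref{thmA}. It is the argument of \cite[\S4]{FLS}, with a choice of complement that needs no curvature condition.

\section{The moduli space and the boundary map}\label{s.moduli}

We now construct the charts of $\cM$, and then identify $\cN$. The point requiring care is that one neighbourhood must work in all Sobolev spaces at once.

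\subsection{Hyperk\"ahler triples in the slice}

Let $\pi_\cN$ be the $L^2$-projection to $\cN$. Near $0\in\cS^s$, define a real-analytic map
\[
\cF(\theta)=\big(Q(\omega+\theta),\ \pi_-\iota^*\theta,\ \pi_\cN\theta\big)\in H^s(X,S^2_0\RR^3)\oplus\cB^s_-\oplus\cN .
\]
Its derivative at $0$ is an isomorphism. Indeed, $P\colon\cS^s\to H^s$ is onto: if $f-P\theta=A\in\cE^s$ as in Proposition~\ref{solve}, then $P(\theta+A\omega)=f$. The kernel of $P$ is $\cT^s$, which the other two components map isomorphically onto $\cB^s_-\oplus\cN$.

The small solutions of $Q(\omega+\theta)=0$ in $\cS^s$ are therefore given by a real-analytic map
\[
\theta(\beta,n)=\cF^{-1}(0,\beta,n),
\]
defined on a ball in $\cB^s_-\oplus\cN$. Let $U$ be the set of smooth elements of this ball.

\begin{prop}\label{smooth}
If the ball is small enough, then $\theta(\beta,n)$ is smooth for $(\beta,n)\in U$, and $\theta\colon U\to C^\infty$ is a smooth map.
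\end{prop}

\begin{proof}
Let $\theta=\theta(\beta,n)$. By \S\ref{s.split} there is $A\in\cE^s$ with $\|A\|_s\le C\|\theta\|_s$ such that $\tilde\theta=\theta+A\omega$ has $\iota^*\tilde\theta=\beta$. The equation $Q(\omega+\tilde\theta-A\omega)=0$ is algebraic in $A$. By the finite-dimensional implicit function theorem, for small data it is equivalent to $A=\Phi(\tilde\theta)$, where $\Phi$ is smooth and has derivative $P$ at $0$. Thus $\Phi(\tilde\theta)\in\cE^s$. Lemma~\ref{regular} shows that $\tilde\theta$ is smooth, and hence so are $A$ and $\theta$.

The same argument applies to the linearisation at $\theta$. Suppose that $\dot\theta\in\cS^s$ and that $\rd\cF_\theta(\dot\theta)$ has the regularity of level $k\ge s$. Choose $\dot A\in\cE^s$ with $\iota^*(\dot\theta+\dot A\omega)=\pi_-\iota^*\dot\theta$. Solving the linearised equation for $\dot A$ gives $\dot A=P'(\dot\theta+\dot A\omega)-f$, where $P'$ is a smooth bundle map close to $P$ and $f\in H^k$. By Lemma~\ref{regular}, $\dot\theta\in H^k$.

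So $\rd\cF_\theta$, which is invertible at level $s$, is invertible at every level $k$. The inverse function theorem at level $k$ shows that $\theta(\beta,n)$ is smooth into $H^k$ near each point of $U$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}(ii)}

We use two results from \cite[Theorems 2.1 and 2.13]{FLS}, valid for $s>4$.
\begin{itemize}
\item The orbit of each triple $H^s$-close to $\omega$ meets a small $H^s$-neighbourhood of $\omega$ in the slice $\{\omega+\theta:L^*\theta=0\}$ exactly once.
\item If $\omega_n$ and $\phi_n^*\omega_n$ converge in $H^s$ to hyperk\"ahler triples, with $\phi_n\in\cG_0$, then the $\phi_n$ subconverge in $H^{s+1}$.
\end{itemize}
An isometry between smooth metrics is smooth, so the second result shows that $\cM$ is Hausdorff.

We must check that gauge fixing is smooth in the $C^\infty$ category. Write $\phi=\exp v$ with $v|_Y=0$. The map
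\[
(v,\hat\omega)\longmapsto L^*(\phi^*\hat\omega-\omega)
\]
is $C^m$ from $H^{k+1}\times H^{k+m}$ to $H^{k-1}$, for $k\ge s$. Its derivative in $v$ at $(0,\omega)$ is $L^*L$. By (d), it has a small zero $v(\hat\omega)\in H^{s+1}$ for every smooth $\hat\omega$ which is $H^{s+1}$-close to $\omega$.

This $v$ solves a quasilinear strongly elliptic Dirichlet problem with smooth coefficients, so it is smooth. By elliptic regularity the linearisation at $v$ is invertible at every level. The implicit function theorem, applied for all $k$ and $m$, shows that $v$ and $\phi^*\hat\omega$ depend smoothly on $\hat\omega$.

It follows, after shrinking $U$, that $(\beta,n)\mapsto[\omega+\theta(\beta,n)]$ is a homeomorphism from $U$ onto an open subset of $\cM$. A transition map between two such charts is locally the composite of $\theta$, pull-back by a fixed diffeomorphism, gauge fixing and a continuous affine map. It is therefore smooth. Together with \S\ref{s.tangent}, this proves Theorem~\ref{thmA}.

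Theorem~\ref{thmB}(ii) follows on setting $\cO=\pi_+\iota^*\theta(\beta,n)$, since the derivative of $\theta$ at $0$ takes values in $\cT$. \qed

\subsection{Unique continuation}

In normal coordinates near $Y$, put
\[
e_i=J_i\nu,\qquad k_{ij}=(\nabla_{e_i}\nu,e_j),\qquad R_{ij}=(\Rm(e_i,\nu)\nu,e_j).
\]
The frame $e$ determines $\omega$ and is parallel along normal geodesics. Since the $J_i$ are parallel, all connection coefficients are linear in $k$. Since the curvature is anti-self-dual, all its components are linear in $R$. The Riccati equation and the second Bianchi identity give
\begin{equation}\label{evol}
\p_te_i=k_{ij}e_j,\qquad\p_tk=k^2+R,\qquad\p_tR=\curl R+k*R,\qquad\dv R=k*R .
\end{equation}
Here $*$ stands for universal bilinear expressions. The operators act on each row $r$ of $R$ by $(\curl r)_j=\epsilon_{jlm}e_l(r_m)$ and $\dv r=e_j(r_j)$.

At $t=0$ the framing determines $e$. It determines $k$ through $(\gamma_i,\rd\eta_j)=\delta_{ij}\tr k-k_{ij}$, and $R$ through the Gauss equation. By \eqref{evol} it then determines all derivatives of these quantities along $Y$.

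The next lemma is a case of unique continuation for Einstein metrics \cite{AndHerz,Biq08}. We include a short proof, based on the log-convexity method of Agmon and Nirenberg \cite{AN}.

\begin{lem}\label{uc}
Two hyperk\"ahler triples with the same boundary framing agree near $Y$ in normal coordinates. If $\theta\in\cN$, then near $Y$ we have $\theta=Lv$ for a vector field $v$ vanishing on $Y$.
\end{lem}

\begin{proof}
Let $u(t)$ be the difference of the two solutions $(e,k,R)$ of \eqref{evol}, so $u(0)=0$. Work in $L^2(Y)$ for a fixed measure. Let $\cA(t)$ act on the $R$-component by the symmetric part of the $\curl$ of the first solution, and by zero on the other components. Then $u'=\cA u+F$ with $\|F\|\le C\|u\|$. The divergence of the $R$-component is also bounded by $C\|u\|$. The div--curl estimate therefore gives
\[
|(\cA'u,u)|\le C(\|\cA u\|+\|u\|)\|u\| .
\]
Where $u\ne0$, put $\mu=(\cA u,u)/\|u\|^2$ and $z=\cA u-\mu u$. Then
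\[
\mu'=\frac{(\cA'u,u)+2\|z\|^2+2(z,F)}{\|u\|^2}\ge-C(1+|\mu|).
\]
Suppose $u(t_0)=0$ and $u\ne0$ on $(t_0,t_1]$. Integrating backwards from $t_1$ bounds $\mu$ above on this interval. Hence $(\log\|u\|)'\le\mu+C$ is bounded above, which contradicts $u(t_0)=0$. So $u\equiv0$.

By Theorem~\ref{thmA}, any $\theta\in\cN$ is tangent to a smooth path of hyperk\"ahler triples. Write each triple of the path in its own normal coordinates, and let $u$ be the derivative of $(e,k,R)$ along the path. It vanishes at $t=0$ because $\iota^*\theta=0$, and it satisfies the same inequalities. Hence $u\equiv0$, which is the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}(iii)}

In the interior, $\omega$ is real-analytic in harmonic coordinates. By \S\ref{s.tangent} and ellipticity, so is each $\theta\in\cN$.

We follow Nomizu's argument for Killing fields \cite{Nomizu}. If $Lv=\theta$ on an open set, then $\mathcal L_vg$ is the metric variation determined by $\theta$. So $\nabla^2v$ is a linear function of $v$ plus a known analytic tensor. Integrating this equation along radial geodesics extends $v$ analytically to balls whose radius is locally bounded below. The identity $Lv=\theta$ persists by analyticity. Thus local solutions continue along all interior paths. The case $\theta=0$ shows that $\fk$ is a local system.

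By Lemma~\ref{uc}, the local solutions of $Lv=\theta$ therefore form a $\fk$-torsor. It has a distinguished section over a collar, namely the solution vanishing on $Y$. This defines a linear map $\cN\to H^1(X,Y;\fk)$.

If the class of $\theta$ vanishes, then $\theta=Lv$ globally with $v|_Y=0$. Then $L^*Lv=0$, so $v=0$ by (d).

Conversely, write a relative \v Cech cocycle of $\fk$ as $u_a-u_b$, where the $u_a$ are smooth vector fields and the one on the collar vanishes near $Y$. The triples $Lu_a$ patch together to give a closed triple in $\ker P$ which vanishes near $Y$. Subtracting a suitable $Lv$ with $v|_Y=0$ gives an element of $\cN$ with the given class. \qed

\section{Fillings with positive mean curvature}\label{s.convex}

In this section we prove Theorem~\ref{thmC}. We write $d$ for the distance to the boundary, and $\Delta=\dv\operatorname{grad}$.

We use the following standard facts about Ricci-flat manifolds with $H>0$; see \cite{Lawson}, \cite[\S3.3]{Don3} and \cite[\S3.3]{Liu}. A geodesic meeting the boundary orthogonally at both ends can be shortened by a small variation with endpoints on the boundary. This is because the second variations along a parallel frame sum to minus the sum of the two mean curvatures. For a compact filling, $\pi_1(X,Y)=0$ and $d\le3/\min H$.

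\subsection{Uniqueness}

For fillings by a fixed manifold, uniqueness is part of Liu's theorem. We need to compare with an arbitrary orbifold.

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
Let $X$ be a filling and $X'$ an orbifold filling of $\gamma$. Lemma~\ref{uc} identifies collars of $Y$ in the two spaces. Consider germs of maps from the interior of $X$ to that of $X'$ which lift to isomorphisms into uniformising charts. Let $W$ be the connected component of the space of such germs containing the collar identification, with $Y$ added as its boundary.

Then $W$ is a hyperk\"ahler manifold. It has local isometries $p\colon W\to X$ and $p'\colon W\to X'$, the latter in the orbifold sense, and the preimage of $Y$ under either is just $Y$. By analyticity, a germ extends through the exponential maps to a ball whose radius is bounded below away from the boundaries. Hence:
\begin{itemize}
\item[$(\ast)$] a path of finite length in $W$ converges if both its projections converge to interior points.
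\end{itemize}

Let $\ell$ be the supremum of those $t$ for which $\{d\le t\}\subset W$ is compact. If $\ell=\infty$, then $W$ is complete and $p$ is a covering. It has one sheet over $Y$, so $W=X$. Then $p'$ is an orbifold covering with one sheet, and so is an isomorphism.

Suppose instead that $\ell<\infty$. Then $\{d\le\ell\}$ is not compact. Take a divergent sequence in $\{d<\ell\}$ with no limit point in $W$, and pass to a limit of the minimising normal geodesics to its points. This gives a normal geodesic $c\colon[0,\ell)\to W$ with $d(c(t))=t$ which has no limit at $\ell$. By $(\ast)$, one of its projections tends to $Y$. Fix a small $\delta<\ell/2$ such that the last $2\delta$ of this projection lies in the smooth collar.

The projected geodesic runs from $Y$ to $Y$, so it can be shortened. If it arrives non-orthogonally, we shorten its last $\delta$. Otherwise we use a small variation as above, performed in $W$ on $[0,\ell-\delta]$. In either case we obtain a path in $W$ from $Y$ to a point $x$ arbitrarily near $c(\ell-\delta)$, followed by a path in the collar from the image of $x$ to $Y$. The second path has length at most $\delta+o(1)$, and the total length is less than $\ell$.

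The lift of the second path starting at $x$ stays in a compact sublevel set of $d$. So it exists to the end, and it ends on $Y\subset W$. Thus $d(x)\le\delta+o(1)$. But $d(x)=\ell-\delta+o(1)$, a contradiction.
\end{proof}

\subsection{Bounds on the energy and on collars}

From now on $\gamma_n\to\gamma$ smoothly, $H(\gamma_n)\ge H_0>0$, and $X_n$ is a filling of $\gamma_n$.

\begin{lem}\label{energy}
The energy $\int_{X_n}|\Rm|^2$ is bounded independently of $n$.
\end{lem}

\begin{proof}
The manifold $X_n$ is spin. A harmonic spinor $\psi$ of either chirality satisfies
\[
0=\|\nabla\psi\|^2+\tfrac12\int_YH|\psi|^2-\int_Y(D_Y\psi,\psi),
\]
where $D_Y$ is the induced spin Dirac operator of $Y$ \cite{HMZ}. The Atiyah--Patodi--Singer boundary condition and its adjoint both give $\int_Y(D_Y\psi,\psi)\le0$. So the kernel and cokernel vanish, and the index is zero.

By the index theorem \cite{APS}, in its form for non-product metrics \cite{Gilkey}, it follows that
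\[
\int_{X_n}\hat A=\tfrac12\big(\dim\ker D_Y+\eta(D_Y)\big)+\int_Y T,
\]
where $T$ is a universal polynomial in $k$ and the curvature along $Y$. The right-hand side depends only on $\gamma_n$ and on one of finitely many spin structures. It is bounded, because the $\eta$-invariant is continuous apart from jumps caused by eigenvalues crossing zero. Since the curvature is anti-self-dual, $\hat A$ is a fixed non-zero multiple of $|\Rm|^2\,\mathrm{vol}$.
\end{proof}

\begin{lem}\label{collar}
Multiply lengths in $X_n$ by factors $\lambda_n\ge1$, and suppose that then $|\Rm|\le1$ on $\{d\le1\}$. Then there is $c>0$, independent of $n$, such that the normal exponential map embeds $Y\times[0,c]$. In these coordinates the rescaled triples have uniform $C^\infty$ bounds with respect to the rescaled boundary metrics.
\end{lem}

\begin{proof}
By the Riccati equation, $k$ stays bounded for a definite time along normal geodesics, so there are no focal points during that time. Liu \cite[\S3.3]{Liu} proved that, in a compact manifold with $\mathrm{Ric}\ge0$ and $H>0$, some focal point lies at distance exactly the boundary injectivity radius. This gives an embedded collar of definite width.

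By \eqref{evol}, every $\nabla^j\Rm$ is uniformly bounded along $Y$. Suppose the derivatives of order less than $j$ are bounded on a collar. Let $\zeta(t)$ be a cut-off vanishing at its inner edge. The equation $\Delta\Rm=\Rm*\Rm$ gives, for a large constant $C_1$,
\[
\Delta\big(\zeta^2|\nabla^j\Rm|^2+C_1|\nabla^{j-1}\Rm|^2\big)\ge|\nabla^j\Rm|^2-C_2 .
\]
The maximum principle then bounds $\nabla^j\Rm$ on a slightly thinner collar. We choose the successive widths to have a positive limit. The bounds in normal coordinates follow from the first two equations of \eqref{evol}.
\end{proof}

We also use the orbifold compactness theorem \cite{And89,And90,BKN} in the following local form. Consider interior balls of a fixed radius in Ricci-flat $4$-manifolds, with volume bounded below and energy bounded above. The concentric half-balls subconverge to a Ricci-flat orbifold with finitely many isolated singular points, and the convergence is smooth elsewhere. At each singular point the curvature blows up, and an amount of energy bounded below in terms of the volume bound concentrates. For hyperk\"ahler manifolds, the parallel triples pass to the limit.

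\subsection{Curvature does not concentrate at the boundary}

\begin{prop}\label{nobubble}
There is $r>0$ such that $|\Rm|\le r^{-2}$ on $\{d\le r\}\subset X_n$ for all $n$.
\end{prop}

\begin{proof}
Let $r_n\le1$ be the largest value of $r$ which works for $X_n$. Suppose that $r_n\to0$ along a subsequence, and rescale lengths by $r_n^{-1}$. Now $|\Rm|\le1$ on $\{d\le1\}$, with equality at some point $x_n$, and $H\ge H_0r_n$. Lemma~\ref{collar} applies.

\smallskip
\emph{Step 1: the possible limits.} Take any base points $y_n\in Y$. Every point outside the collar is joined to the collar by a shortest path to $Y$. Applying Bishop--Gromov comparison along this path gives lower volume bounds at bounded distance from $y_n$. By Lemmas~\ref{energy} and~\ref{collar}, a subsequence of $(X_n,y_n)$ converges to a complete connected hyperk\"ahler orbifold $Z$ with smooth boundary. Each component of $\p Z$ is totally geodesic and isometric to $\RR^3$.

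Along $\p Z$ the curvature vanishes to infinite order, by \eqref{evol} and scaling. It satisfies $\Delta\Rm=\Rm*\Rm$. Extending it by zero and applying Aronszajn's theorem \cite{Aronszajn}, we see that $Z$ is flat near $\p Z$. The regular part of $Z$ is connected and analytic, so $Z$ is flat.

Therefore $Z$ is the quotient of a half-space or a slab in $\RR^4$ by a discrete group of isometries with linear parts in $\mathrm{SU}(2)$. The stabiliser of a boundary hyperplane acts freely on it with quotient $\RR^3$, so it is trivial. The group thus has order at most two, and the only involution in $\mathrm{SU}(2)$ is $-1$. So $Z$ is one of
\[
\RR^3\times[0,\infty),\qquad\RR^3\times[-h,h],\qquad Z_h=(\RR^3\times[-h,h])/\pm1,
\]
with $h\ge c$.

The orbifold $Z_h$ has one singular point $o$. Its nearest boundary point $\bar o$ is the origin of $\p Z_h=\RR^3$. The normal geodesic from $y\ne\bar o$ avoids $o$ and returns to the boundary at $-y$ after time $2h$.

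Points at bounded distance from $y_n$ with $|\Rm|\ge1$ can only converge to a singular point. In particular, a limit based at the foot of $x_n$ is $Z_h$ with $h\le1$. Pass to a subsequence for which this limit exists.

\smallskip
\emph{Step 2: marking the bubbles.} Choose a maximal $1$-separated subset of $\{|\Rm|\ge1,\ d\le4\}$. Let $p_1,\dots,p_N\in Y$ be nearest boundary points to its elements. By Step 1, for large $n$ the ball of radius $\frac12$ about each element carries a definite amount of energy. So $N$ is bounded, by Lemma~\ref{energy}.

In any limit as in Step 1, the $p_j$ which stay at bounded distance converge to $\bar o$. In particular, there are none unless the limit is some $Z_h$. If the limit is $Z_h$ with $h\le3$, then at least one $p_j$ converges to $\bar o$.

Let $\ell(y)\in(0,\infty]$ be the first time at which the normal geodesic from $y$ returns to $Y$, and let $y^*$ be the return point. For $0<\varepsilon<\frac12$, define the compact set
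\[
K_n=\{y\in Y:\ \ell(y)\le3,\ \dist_Y(y,p_j)\ge\varepsilon\text{ for all }j\}.
\]
Take any sequence $y_n\in K_n$. By the preceding paragraph, the normal geodesics from $y_n$, up to their return, converge to a geodesic avoiding the singular point. The limit is then a slab or $Z_h$, with $2h\le3$, and the convergence is smooth near this geodesic. So, uniformly on $K_n$ as $n\to\infty$:
\begin{itemize}
\item the geodesic returns almost orthogonally, $\ell$ is smooth near $y$, and $y\mapsto y^*$ is a local diffeomorphism;
\item the normal coordinate $t$ from the sheet of $Y$ through $y$ extends smoothly along the geodesic, and $\Hess t\to0$;
\item if $\dist_Y(y,p_j)$ is bounded, then $\dist_Y(y^*,p_j)-\dist_Y(y,p_j)\to0$.
\end{itemize}

\smallskip
\emph{Step 3: the thickness is a supersolution.} Near $y^*$, let $u=t|_Y$, so that $u(y^*)=\ell(y)$. By \eqref{evol}, $\tr k$ increases along the geodesic, so $\Delta_Xt=-\tr k<0$. At $y^*$, with $\nu$ the outward normal there,
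\[
\Delta_Yu=\Delta_Xt-\Hess t(\nu,\nu)-H\,\nu(t).
\]
We have $\nu(t)\to1$. Also $\Hess t$ annihilates $\nabla t$, and the component of $\nu$ orthogonal to $\nabla t$ has length $|\nabla^Yu|$. So for large $n$ we have $\Delta_Yu\le|\nabla^Yu|^2-\frac12H_0r_n$. Equivalently, using $u\le3$,
\begin{equation}\label{super}
\Delta_Y(-e^{-u})\le-\tfrac12e^{-3}H_0\,r_n .
\end{equation}

\smallskip
\emph{Step 4: a barrier.} Take the Green function of the unscaled boundary metric, and add a constant to make it at least $1$. Multiplying by $r_n$ gives a function $G$ which, in the rescaled metric, satisfies
\[
C^{-1}\le G(x,p)\dist_Y(x,p)\le C,\qquad \Delta_YG(\cdot,p)\le Cr_n^3\quad\text{away from }p .
\]
On $K_n$ define the continuous function
\[
F(y)=-e^{-\ell(y)}+\delta\sum_jG(y^*,p_j).
\]
Choose $\delta>0$, independent of $n$, with $2CN\delta<\frac12(e^{-2}-e^{-3})$. Then choose $\varepsilon<\frac12$ with $\delta>2C\varepsilon$.

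In the limit based at the foot of $x_n$, take a boundary point at distance $1$ from $\bar o$. The corresponding points of $Y$ lie in $K_n$ and have $\ell\le2+o(1)$. Their return points are at distance at least $\frac12$ from every $p_j$. Hence $\min F<-e^{-3}$ for large $n$.

Where $\ell=3$ we have $F\ge-e^{-3}$. Where $\dist_Y(y,p_j)=\varepsilon$ we have $F\ge-1+\delta/(2C\varepsilon)>0$. So $F$ attains its minimum at an interior point of $K_n$. Regard $F$ there as a function of $y^*$. By \eqref{super},
\[
\Delta_YF\le-\tfrac12e^{-3}H_0\,r_n+CN\delta\,r_n^3<0
\]
for large $n$. This is impossible at a minimum.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}(ii) and (iii)}

By Proposition~\ref{nobubble} and Lemma~\ref{collar}, the triples subconverge smoothly on a fixed collar. Since $d\le3/H_0$, the diameters are bounded. Volume comparison from the collar gives lower volume bounds everywhere. With Lemma~\ref{energy}, the orbifold compactness theorem gives a limit which is an orbifold filling of $\gamma$. This proves (ii).

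Now let $(X,\omega)$ fill $\gamma$. Since $\pi_1(X,Y)=0$, Theorem~\ref{thmB}(iii) gives $\cN=0$. By Theorem~\ref{thmB}(ii), every nearby $\gamma'$ satisfying \eqref{graph} has a filling on $X$ which depends smoothly on $\gamma'$. By (i) this is its only filling.

Conversely, suppose there are fillable framings $\gamma_n\to\gamma$ which all violate \eqref{graph}. By (ii), their fillings subconverge to an orbifold filling of $\gamma$. By (i), this limit is $(X,\omega)$. It has no singular points, so the convergence is smooth everywhere. Thus there are diffeomorphisms $\phi_n\colon X\to X_n$, equal to the identity on $Y$, with $\phi_n^*\omega_n\to\omega$. For large $n$, the class $[\phi_n^*\omega_n]$ lies in the chart of Theorem~\ref{thmB}(ii). So $\gamma_n$ satisfies \eqref{graph}, a contradiction. \qed

\section{Examples}\label{s.examples}

\subsection{The ball}\label{s.ball}

Let $\omega$ be the flat triple on $B^4$, with boundary framing $\gamma$ and coframe $\eta$. Say that a closed $2$-form on $S^3$ has positive or negative frequency if it lies in the closed span of the positive or negative eigenspaces of $\rd*$.

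\begin{cor}
For the flat ball, $\cB_+$ consists of the closed positive frequency triples $A\gamma$ with $A\in C^\infty(S^3,S^2_0\RR^3)$. The space $\cB_-$ consists of the sums of a negative frequency triple and a triple $\rd(i_v\gamma+f\eta)$, where $v$ is a vector field and $f$ a function on $S^3$.

For each small $\beta\in\cB_-$ there is exactly one small $\kappa\in\cB_+$ such that $\gamma+\beta+\kappa$ bounds a compact hyperk\"ahler manifold. That manifold is unique, and it is a ball.
\end{cor}

\begin{proof}
Closed anti-self-dual forms on $B^4$ restrict onto the negative frequency forms \cite[Lemma 6.1]{FLS}. By reflection, closed self-dual forms restrict onto the positive frequency ones. If a self-dual triple $S\omega$ is closed, then the entries of $S$ are harmonic. So $S$ is symmetric and trace-free as soon as its boundary value is. This identifies $\cB_+$.

The description of $\cB_-$ follows from Theorem~\ref{thmA}, since $\iota^*L(v+f\nu)=\rd(i_v\gamma+f\eta)$ and any $Lv$ can be put in gauge without changing $v|_Y$. The rest is Theorem~\ref{thmC}.
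\end{proof}

The map $\cO$ is real-analytic on $H^{s-1/2}$. This has a global consequence.

\begin{cor}
Let $\gamma_\tau$, $\tau\in[0,1]$, be closed framings of $S^3$ with $H>0$, depending real-analytically on $\tau$ in every Sobolev space. If $\gamma_\tau$ bounds a hyperk\"ahler ball for infinitely many $\tau$, then it does so for all $\tau$.
\end{cor}

\begin{proof}
The set of such $\tau$ is closed by Liu's theorem, since the ball has no class of square $-2$. Near each of its points it is the zero set of a real-analytic map, by \eqref{graph}. Its set of accumulation points is therefore non-empty, open and closed.
\end{proof}

\subsection{The boundary map need not be an immersion}

Let $X=\{1\le|x|\le2\}\subset\RR^4$. Here $\fk$ is constant of rank $7$, generated by the translations and one $\mathfrak{su}(2)$ of rotations. Since $H^1(X,Y;\RR)=\RR$, we get $\dim\cN=7$. These deformations move the inner sphere rigidly without changing the framing. Donaldson \cite{Don1} noted the corresponding translations for $G_2$-structures.

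\subsection{The boundary map need not be injective}

An example of Milnor (see \cite{Poenaru}) gives two orientation-preserving immersions $f_1,f_2\colon D^2\to\RR^2$ which agree on the boundary circle, but are not related by a diffeomorphism of $D^2$ fixing that circle. Translate them into the upper half-plane and write $f_a=(x_a,y_a)$. Define immersions
\[
F_a\colon X=D^2\times S^2\to\RR\times\RR^3,\qquad F_a(z,\xi)=(x_a(z),\,y_a(z)\xi).
\]
Pulling back the flat triple gives two fillings of the same framing of $S^1\times S^2$.

Suppose $\phi\in\cG_0$ identifies these fillings. Then $F_2\circ\phi$ and $F_1$ are orientation-preserving local isometries which agree on $Y$, so they are equal. An isometry is determined by its restriction to $Y$, so $\phi$ commutes with $\mathrm{SO}(3)$. It therefore descends to a diffeomorphism of $D^2$ relating $f_1$ and $f_2$, a contradiction.

Here $\pi_1(X,Y)=0$, so the boundary map is an immersion by Theorem~\ref{thmB}, but it is not injective. The mean curvature hypothesis in Theorem~\ref{thmC}(i) thus cannot be dropped, or replaced by the condition $\pi_1(X,Y)=0$.

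\end{document}
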